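\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AExp}{\mathsf{AExp}}
\newcommand{\poly}{\mathsf{poly}}

\title{Polynomially Small Soundness Error for\\ Identity Testing with Exponentiation Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Wu gave a randomized identity test for circuits with exponentiation gates, which evaluates the circuit modulo two primes $q\mid p-1$. For circuits of width $k$ and primes polynomial in $k$, their bound on the soundness error tends to $1$. Malavolta and Rosen lowered it to a constant, and obtained vanishing error by choosing $p$ at random.

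We prove that the unmodified test has polynomially small error for \emph{every} $p$, provided that the exponents satisfy few algebraic relations. If the exponents have degree $d$ and split into $\tau$ independent families, the error is $O(k^3(d/q)^{1/(4\tau-1)})$. Softmax, attention and GLU all have $\tau=1$. The same method proves the Strong Descartes' Rule Conjecture of Li and Wu for almost all sets of at most $q^\delta$ exponents, for any $\delta<1/10$, every $p$, and all coefficients simultaneously. The conjecture for all exponent sets remains open.
\end{abstract}

\section{Introduction}

Polynomial identity testing asks whether a polynomial given as a black box is zero. The Schwartz--Zippel lemma \cite{DL78,Zip79,Sch80} solves it with one query: a nonzero polynomial of degree $d$ vanishes at a random point of $\F_q^n$ with probability at most $d/q$. The error is polynomially small over every field that is large enough.

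Li and Wu \cite{LW26} studied the same problem for $\AExp^1$ circuits, which may also apply $x\mapsto e^x$ once along each path. Their motivation is the compiler Mirage \cite{Mirage}, which must decide whether two fragments of a neural network agree. Their test computes modulo a prime $q$ inside the exponents and modulo a prime $p$ outside, and replaces $e$ by a random $q$-th root of unity in $\F_p$. For a circuit of width $k$, degree $d$ and weight $w$, and for $q>2(kw)^2$, their main theorem bounds the soundness error by
\[
8dk^4/q+q^{-1/(k^2-1)}.
\]
This tends to $1$ when $q$ is polynomial in $k$. They conjectured that a polynomial with at most $q^\delta$ terms vanishes on at most an $\eps$ fraction of the $q$-th roots of unity, for some constants $\delta>0$ and $\eps<1$. This \emph{Strong Descartes' Rule Conjecture} would give constant error.

Malavolta and Rosen \cite{MR26} improved the analysis using resultants. For a single exponential polynomial and fixed primes, they bound the error by
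\begin{equation}\label{eq:MR}
\frac{\log(kw^2)}{2\log p}+O(dk^2/q)
\end{equation}
\cite[Appendix B]{MR26}. This is a constant when $p$ is polynomial in $k$. They obtain vanishing error for a different test, which draws $p$ at random. They also prove the conjecture when $p$ exceeds roughly $q^{q^2}$. These results leave open whether the error can vanish for fixed primes of polynomial size.

\paragraph{Our Contribution.} We show that it can, at a polynomial rate, unless the exponents are highly dependent.
\begin{itemize}
\item For every choice of $p$, we bound the error of the original test by $\poly(k,d)\cdot q^{-\Omega(1/\tau)}$, where $\tau$ measures algebraic dependence among the exponents. A second bound of this type handles products of exponentials, which arise when two circuits are compared.
\item For every choice of $p$, we prove the conjecture for almost all exponent sets.
\item For exponents with a common denominator, we observe that a change in the sampling gives polynomially small error with no independence hypothesis.
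\end{itemize}

\subsection{Main Results: Exponential Polynomials}

Throughout, $k\ge2$ and $d\ge1$ are integers, $p$ and $q$ are primes with $q\mid p-1$, and $G=\langle\omega\rangle$ is the subgroup of $\F_p^*$ of order $q$. An \emph{exponential polynomial} of width $k$, degree $d$ and weight $w$ is an expression
\[
P(\vec x)=\sum_{i}f_i(\vec x)\exp\left(\frac{g_i(\vec x)}{h_i(\vec x)}\right)
\]
with at most $k$ terms, where $f_i,g_i,h_i\in\Z[x_1,\dots,x_n]$ have degree at most $d$ and coefficients in $[-w,w]$. For $\vec u\in\F_p^n$, $\vec v\in\F_q^n$ and $a\in G$, put
\[
P_a(\vec u,\vec v)=\sum_i f_i(\vec u)\,a^{g_i(\vec v)/h_i(\vec v)}\in\F_p ,
\]
with the exponents computed in $\F_q$. The value is $\bot$ if some $h_i(\vec v)=0$. The \emph{Li--Wu test} draws $\vec u,\vec v,a$ uniformly and accepts if the value is $0$ or $\bot$.

Suppose that no $h_i$ is zero modulo $q$. Read the exponents in $\F_q(\vec x)$ and the coefficients in $\F_p[\vec x]$, merge terms with equal exponents, and delete terms with coefficient zero. Call the result $\bar P$. We say that $P$ is \emph{nondegenerate} if $\bar P$ is defined and has at least one term. Some such condition is necessary, since the test always accepts a degenerate $P$. A nonzero $P$ is nondegenerate once $q>2\cdot4^dw^2$ and $p>kw$ (Proposition~\ref{prop:nondeg}).

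For a rational function $r$, let
\[
J(r)=\left(r,\frac{\partial r}{\partial x_1},\dots,\frac{\partial r}{\partial x_n}\right).
\]
A family of rational functions is \emph{independent} if its vectors $J(r)$ are affinely independent over the field of rational functions. In characteristic zero, every algebraically independent family is independent, by the Jacobian criterion. Let $\tau(P)$ be the least number of independent families into which the exponents of $\bar P$ can be split. Any two distinct exponents form an independent family, so $\tau(P)\le\lceil k/2\rceil$.

\begin{theorem}\label{thm:simple}
Let $P$ be a nondegenerate exponential polynomial of width $k$ and degree $d$, with $\tau(P)\le\tau$. Then
\[
\Pr_{\vec u,\vec v,a}\bigl[P_a(\vec u,\vec v)\in\{0,\bot\}\bigr]\le 8k^3\,(d/q)^{1/(4\tau-1)}.
\]
\end{theorem}

To reach error $\eta$ in one query, the analysis in \cite{LW26} needs primes of about $k\log(1/\eta)$ bits, and \eqref{eq:MR} needs about $\log(kw)/\eta$ bits. For nondegenerate $P$, Theorem~\ref{thm:simple} needs $O(\tau\log(k/\eta)+\log d)$ bits. For constant $d$ and polynomially large $q$, independence may be checked over $\Q$ at the cost of doubling $\tau$ (Proposition~\ref{prop:char0}).

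Our second result concerns the conjecture itself.

\begin{theorem}\label{thm:descartes}
Let $0<\eps\le1$, and let $A_1,\dots,A_k\subseteq\F_q$ each have at least $N$ elements. Draw $\alpha_i\in A_i$ uniformly and independently. With probability at least $1-20000\,k^{10}/(\eps^5N)$, the following holds for every nonzero $\vec\beta\in\F_p^k$ at once: the polynomial $\beta_1z^{\alpha_1}+\dots+\beta_kz^{\alpha_k}$ has at most $\eps q$ roots in $G$.
\end{theorem}

Take $A_i=\F_q$ and fix any $\eps>0$ and $\delta<1/10$. Then for every $p$, the conjecture holds for all but a $q^{-\Omega(1)}$ fraction of the exponent sets of size $k\le q^\delta$. Note that the coefficients may be chosen after the exponents.

\subsection{Main Results: Circuits}

An $\AExp^1$ circuit $C$ has width $k$ and degree $d$ if it is represented by a fraction $P/P'$ of exponential polynomials with these parameters, in the sense of the structural lemma of \cite{LW26}. This means that $C$ and $P/P'$ have the same domain and the same values, both over the reals and in the evaluation modulo $(p,q)$. We write $C_a(\vec u,\vec v)$ for the latter evaluation.

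Multiplying exponential polynomials adds their exponents, and so creates many linear relations. The next definition lets us ignore them.

\begin{definition}\label{def:frame}
A \emph{frame} for $P$ consists of $s_1,\dots,s_m\in\F_q(\vec x)$, each a quotient of polynomials of degree at most $d$, and an expression $r_i=\sum_l b_{il}s_l$ with $b_i\in\N^m$ for every exponent $r_i$ of $\bar P$. Its \emph{length} is $m\ge1$, and it has \emph{order} $D\ge1$ if $\|b_i\|_1\le D$ for all $i$. Its \emph{defect} is $m$ minus the rank of $J(s_1),\dots,J(s_m)$ over $\F_q(\vec x)$.
\end{definition}

For a circuit, the natural choice of $s_1,\dots,s_m$ is the list of distinct arguments of its exponentiation gates.

\begin{theorem}[Main theorem]\label{thm:main}
Let $C$ be an $\AExp^1$ circuit represented by $P/P'$, where $P$ and $P'$ are nondegenerate and have width $k$ and degree $d$. Let $\mathrm{err}=\Pr[C_a(\vec u,\vec v)\in\{0,\bot\}]$ for uniform $\vec u,\vec v,a$.
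\begin{enumerate}
\item If $\tau(P),\tau(P')\le\tau$, then $\mathrm{err}\le16k^3\,(d/q)^{1/(4\tau-1)}$.
\item If $P$ and $P'$ have frames of length at most $m$, order $D$ and defect at most $\kappa$, then
\[
\mathrm{err}\le16k^{5/2}D^{1/2}\,(md/q)^{1/(2\kappa+3)}.
\]
\end{enumerate}
\end{theorem}

The test is unchanged, so it keeps the perfect completeness proved in \cite{LW26}. The weight enters only through nondegeneracy.

\subsection{Technical Overview}

\paragraph{Using Many Powers of the Base.} Fix $\vec u$, write $a=\omega^t$, and let $y=(\omega^{ts_l(\vec v)})_{l\le m}$. The test computes $Q(y)$ for a fixed polynomial $Q$ with at most $k$ terms. Replacing $t$ by $jt$ preserves the distribution and raises every coordinate of $y$ to the $j$-th power. Call $y$ \emph{rich} if $Q$ vanishes at more than $k^2$ of its first $M$ powers. By averaging, the error is essentially at most $k^2/M+\Pr[y\text{ is rich}]$.

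\paragraph{Rich Points Are Rare.} On a variety where the monomials of $Q$ are not all proportional, the equation $\sum_ic_iY^{jb_i}=0$ can hold for many $j<p$ only if a proper subsum also vanishes for many $j$. We prove this with a Wronskian in which $j$ is a variable. Now take a minimal subsum that vanishes often at $y$. We can keep cutting by its equations until we reach a coset of a subtorus. By B\'ezout's inequality, only $\poly(k,M,D)^\rho$ cosets of codimension $\rho$ arise.

\paragraph{Comparing Two Exponentials.} This count is exponential in $\rho$. However, independence of the exponents means that $y$ lands in a given coset with probability $(\poly/q)^{\Omega(\rho/\tau)}$, which is exponentially small in $\rho$. The second effect wins for some $M=q^{\Omega(1/\tau)}$. For Theorem~\ref{thm:descartes} we treat the coefficients as additional unknowns, which at most doubles the number of cuts.

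\begin{remark}[Related results]
The bound in \cite{LW26} adapts the root counts of Canetti et al.~\cite{CFK00} and Kelley \cite{Kel16}. We use neither these nor the resultant bound of \cite{MR26}. Treating a Wronskian as a polynomial in the exponent is the idea behind Reznick's theorem \cite{Rez01} that the $j$-th powers of $r$ pairwise non-proportional complex polynomials are linearly dependent for at most $\binom{r-1}2$ values of $j$. Section~\ref{sec:split} adapts it to characteristic $p$ and non-constant coefficients. Intersecting a variety with its preimages under power maps is familiar from work on the Manin--Mumford conjecture \cite{Hin88}. Jacobians have been used to bound fibres of polynomial maps \cite{DGW09} and in identity testing \cite{BMS13}.
\end{remark}

\paragraph{Organization of the Paper.} Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:exp} discusses the hypotheses and gives examples. Section~\ref{sec:rich} counts rich points, and Section~\ref{sec:alg} proves the theorems.

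\subsection{Discussion and Open Problems}

The statement one would most like is an error bound $\poly(k,d)\cdot q^{-\Omega(1)}$ for every nondegenerate $P$. We do not prove it. It would imply the full conjecture: for $P=\sum_i\beta_i\exp(\alpha_i)$ with integer constants, the test evaluates an arbitrary sparse polynomial at a random point of $G$. Such a $P$ has $\tau(P)=\lceil k/2\rceil$, and Theorem~\ref{thm:simple} says nothing new about it. When both $\tau$ and $\kappa$ are large, \eqref{eq:MR} remains the best bound we know for the original test with polynomial-size primes. We also do not expect the powers of $k$ and $q$ in our bounds to be optimal.

\section{Preliminaries}\label{sec:prelim}

We write $[M]=\{1,\dots,M\}$, $\K$ for the algebraic closure of $\F_p$, and $\T^m=(\K^*)^m$. For $y\in\T^m$ and $b\in\Z^m$, let $y^b=\prod_l y_l^{b_l}$.

\subsection{Schwartz--Zippel Lemma}

\begin{lemma}[\cite{DL78,Zip79,Sch80}]\label{lem:SZ}
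A nonzero $n$-variate polynomial of degree at most $d$ over a field vanishes on at most a $d/|S|$ fraction of $S^n$, for every finite nonempty subset $S$ of the field.
\end{lemma}

\subsection{Algebraic Geometry}

We use B\'ezout's inequality \cite{Hei83} in the following form. Let $V$ be an irreducible affine variety over an algebraically closed field, and let $H$ be a polynomial that is not identically zero on $V$. Then every component of $V\cap\{H=0\}$ has dimension $\dim V-1$, and the degrees of these components sum to at most $\deg V\cdot\deg H$. The degree of a subvariety of $\T^m$ is that of its closure in $\K^m$.

Given polynomials $H_1,\dots,H_M$ on $\T^m$, define their \emph{cuts} as follows. The only cut of depth $0$ is $\T^m$. If $V$ is a cut of depth $e$ and $H_j$ is not identically zero on $V$, then every component of $V\cap\{H_j=0\}$ is a cut of depth $e+1$.

\begin{lemma}\label{lem:cuts}
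If every $H_j$ has degree at most $\Delta$, then there are at most $(M\Delta)^e$ cuts of depth $e$, and each has dimension $m-e$.
\end{lemma}

\begin{proof}
Each step lowers the dimension by one and multiplies the sum of the degrees by at most $M\Delta$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $E_1,\dots,E_\rho$ be polynomials of degree at most $\Delta$ in $n'$ variables over $\F_q$. They have at most $\Delta^\sigma q^{n'-\sigma}$ common zeros in $\F_q^{n'}$ at which their Jacobian has rank at least $\sigma$.
\end{lemma}

\begin{proof}
There are finitely many such zeros. Hence $\sigma$ generic linear combinations of the $E_l$ over $\overline\F_q$ have Jacobian of rank $\sigma$ at all of them. Each zero then lies on a component of dimension $n'-\sigma$ of the variety defined by these combinations. The degrees of these components sum to at most $\Delta^\sigma$. Finally, an irreducible variety $V$ has at most $\deg V\cdot q^{\dim V}$ points with coordinates in $\F_q$. This follows by induction, slicing along a coordinate that is not constant on $V$.
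\end{proof}

\section{Exponential Polynomials Modulo Two Primes}\label{sec:exp}

\subsection{Reduction Modulo the Primes}

\begin{proposition}\label{prop:nondeg}
Let $P$ have width $k$, degree $d$ and weight $w$, and suppose that it is not identically zero on its real domain. If $q>2\cdot4^dw^2$ and $p>kw$, then $P$ is nondegenerate.
\end{proposition}

\begin{proof}
Each $h_i$ is nonzero and remains so modulo $q$. A monomial of degree at most $2d$ has at most $4^d$ divisors, so the coefficients of $g_ih_j-g_jh_i$ are at most $2\cdot4^dw^2$ in absolute value. Thus two exponents agree modulo $q$ exactly when they agree over $\Q$. After merging, some coefficient polynomial is nonzero. Its coefficients lie in $[-kw,kw]$, so it is nonzero modulo $p$.
\end{proof}

If a circuit is not identically zero, then neither are $P$ and $P'$. So the hypothesis $q>2(kw)^2$ of \cite{LW26} gives nondegeneracy whenever $k\ge2^d$.

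A family of functions $r=g/h$ is independent exactly when the polynomial vectors
\begin{equation}\label{eq:row}
h^2\cdot(1,J(r))=(h^2,\ gh,\ h\nabla g-g\nabla h)
\end{equation}
are linearly independent. Their entries have degree at most $2d$.

\begin{proposition}\label{prop:char0}
Suppose that the distinct exponents of a nondegenerate $P$ split into $\tau_0$ families that are independent over $\Q(\vec x)$. Let $W$ bound the sum of the absolute values of the coefficients of each $g_i$ and $h_i$, and put $H=2d\sqrt{n+2}\,W^2(2kd+1)^{2d}$. If $q\ge H^2$, then $\tau(P)\le2\tau_0$.
\end{proposition}

\begin{proof}
Take any $e$ members of one family. Their vectors \eqref{eq:row} have a nonzero $e\times e$ minor of degree at most $2kd$. By Lemma~\ref{lem:SZ}, it is nonzero at some point of $[2kd+1]^n$. By Hadamard's inequality, its value there is at most $H^e$ in absolute value. If the corresponding integer matrix has rank $e-c$ modulo $q$, then $q^c$ divides this value, so $c\le e/2$. Hence any $e$ of the vectors have rank at least $e/2$ over $\F_q(\vec x)$. By Edmonds' partition theorem \cite{Edm65}, a finite set of vectors with this property is the union of two linearly independent sets.
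\end{proof}

\subsection{Concrete Neural Network Components}

\begin{example}[Softmax, GLU and attention]
These are the three examples treated in \cite{LW26}. The exponents of softmax are distinct variables, and an output of GLU has only two exponents. An output of attention has the exponents $\langle Q,K_l\rangle/c$ for $l\in[N]$, where $Q$ is one query, the $K_l$ are the keys, and $c$ is an integer prime to $q$. Their derivatives in the first coordinates of the keys form a nonsingular diagonal matrix. So $\tau=1$ in all three cases, and the error is $O(k^3(d/q)^{1/3})$.
\end{example}

\begin{example}[Comparing two implementations]
Let $P_1/P_1'$ and $P_2/P_2'$ be built from the same $N$ attention scores, with each exponent equal to one score. Their difference has numerator $P_1P_2'-P_2P_1'$, whose exponents are sums of two scores. The scores form a frame of order $2$ and defect $0$, so the second bound in Theorem~\ref{thm:main} gives error $\poly(N,d)\cdot q^{-1/3}$.
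\end{example}

\begin{example}[All pairs of tokens]
Consider the $N^2$ exponents $\langle Q_i,K_l\rangle$, with vectors of dimension $e$. The scores of any $e$ queries are independent, because their Jacobian in the keys is block diagonal with generic $e\times e$ blocks. Thus $\tau\le\lceil N/e\rceil$.
\end{example}

\subsection{Regular Points}

Fix a frame for $P$. The vectors $b_i$ are distinct, since the exponents of $\bar P$ are. For a nonempty set $I$ of indices, let
\[
U_I=\Z^m\cap\operatorname{span}_\Q\{b_i-b_{i'}:i,i'\in I\},\qquad \rho(I)=\operatorname{rank}U_I .
\]
The lattice $U_I$ is a direct summand of $\Z^m$. For a point $\vec v$ at which the $s_l$ are defined, let $\sigma_I(\vec v)$ be the dimension over $\F_q$ of the space of vectors $\sum_l b_lJ(s_l)(\vec v)$ with $b\in U_I$.

\begin{definition}
Let $\lambda\ge1$ be an integer. A point $\vec v\in\F_q^n$ is \emph{$\lambda$-regular} if no denominator of $P$ or of the frame vanishes at $\vec v$, and $\sigma_I(\vec v)\ge\rho(I)/\lambda$ for every $I$.
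\end{definition}

There are exponentially many sets $I$, so a union bound over them is useless. Each of our two hypotheses gives a single low-degree certificate instead. The \emph{trivial frame} takes $s_i=r_i$ and lets $b_i$ be the $i$-th unit vector. It has length $m\le k$ and order $1$.

\begin{lemma}\label{lem:regular}
In each of the following cases, a uniform $\vec v$ fails to be $\lambda$-regular with probability at most $(k^2+k+3m)d/q$.
\begin{enumerate}
\item The frame is trivial, $\tau(P)\le\tau$, and $\lambda=2\tau-1$.
\item The frame has defect at most $\kappa$, and $\lambda=\kappa+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:SZ}, except with probability $(k+m+k^2)d/q$, no denominator vanishes and the values $r_i(\vec v)$ are distinct. In that case $\sigma_I(\vec v)\ge1$ whenever $|I|\ge2$, as the first coordinate of $J$ shows. If $|I|=1$, then $\rho(I)=0$ and there is nothing to check.

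In the first case, choose a nonzero maximal minor of the vectors \eqref{eq:row} for each family. The product of these minors has degree at most $2md$. Where it does not vanish, the vectors $J(r_i)(\vec v)$ in each family are affinely independent. Some family contains at least $|I|/\tau$ members of $I$, so $\sigma:=\sigma_I(\vec v)\ge|I|/\tau-1$. Therefore
\[
\rho(I)=|I|-1\le\tau\sigma+\tau-1\le(2\tau-1)\sigma.
\]

In the second case, choose a nonzero minor of largest size of the matrix with rows $J(s_l)$. After clearing denominators as in \eqref{eq:row}, it has degree at most $2md$. Where it does not vanish, the map $b\mapsto\sum_lb_lJ(s_l)(\vec v)$ on $\F_q^m$ has a kernel of dimension at most $\kappa$. Since $U_I$ is a direct summand, its reduction modulo $q$ has dimension $\rho(I)$. Therefore $\rho(I)\le\sigma+\kappa\le(\kappa+1)\sigma$.
\end{proof}

\section{Linear Relations among Powers}\label{sec:rich}

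\subsection{Splitting a Relation}\label{sec:split}

We first show that a relation which holds for many exponents splits according to logarithmic derivatives.

\begin{lemma}\label{lem:derivation}
Let $K$ be a field of characteristic $p$ with a derivation $\partial$. Let $y_1,\dots,y_e\in K^*$, and partition $[e]$ into \emph{blocks} according to the value of $\ell_i=\partial y_i/y_i$. Let $S\subseteq[p-1]$, and let $\mathcal R\subseteq K^e$ be a set of vectors $\beta$ such that $\sum_i\beta_iy_i^j=0$ for all $j\in S$. Then there is $S'\subseteq S$ with $|S\setminus S'|\le\binom e2$ such that
\[
\sum_{i\in L}\beta_iy_i^j=0\qquad\text{for all }\beta\in\mathcal R,\text{ all blocks }L,\text{ and all }j\in S'.
\]
\end{lemma}

\begin{proof}
We may assume that $\mathcal R$ contains a nonzero vector. Extend $\partial$ to $K(X)$ by $\partial X=0$, and define an operator on $K(X)^e$ by
\[
(\mathcal Dz)_i=\partial z_i+X\ell_iz_i .
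\]
Call $z\in K[X]^e$ a \emph{relation} if $\sum_iz_i(j)y_i^j=0$ for all $j\in S$. Relations form a $K[X]$-module. Differentiating the defining equation shows that $\mathcal Dz$ is a relation whenever $z$ is. So for $\beta\in\mathcal R$, the vector $\mathcal D^c\beta$ is a relation with entries of degree at most $c$.

Let $\mathcal W_c$ be the $K(X)$-span of the vectors $\mathcal D^{c'}\beta$ with $c'\le c$ and $\beta\in\mathcal R$. By the Leibniz rule, $\mathcal W_{c+1}=\mathcal W_c+\mathcal D\mathcal W_c$. So the chain grows strictly until it reaches a $\mathcal D$-stable space $\mathcal W$, of some dimension $r\le e$. Choosing greedily, we get a basis $z^{(0)},\dots,z^{(r-1)}$ of $\mathcal W$ consisting of relations, where $z^{(c)}$ has degree at most $c$. Let $\delta\in K[X]$ be a nonzero $r\times r$ minor of this basis. Then $\deg\delta\le\binom e2$.

We claim that each vector $z$ in the reduced echelon basis of $\mathcal W$ is supported on one block. Let $i_0$ be its pivot, so that $z_{i_0}=1$ and $z$ is zero at the other pivots. The vector $\mathcal Dz-X\ell_{i_0}z$ lies in $\mathcal W$ and is zero at every pivot. Hence it is zero, which means that
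\[
\partial z_i=X(\ell_{i_0}-\ell_i)z_i\qquad\text{for all }i.
\]
The derivation $\partial$ does not increase the degree in $X$ of a rational function, that is, the degree of its numerator minus that of its denominator. So $z_i\ne0$ forces $\ell_i=\ell_{i_0}$, and the claim follows.

Now let $\beta\in\mathcal R$, and let $\beta_L$ agree with $\beta$ on a block $L$ and be zero elsewhere. By the claim, $\beta_L\in\mathcal W$. By Cramer's rule, $\delta\beta_L$ is a $K[X]$-combination of the $z^{(c)}$, so it is a relation. The elements of $S$ are distinct in $K$, so we may take $S'=\{j\in S:\delta(j)\ne0\}$.
\end{proof}

In characteristic $p$, a non-constant function can have derivative zero. We get around this by choosing the derivation on the field that the ratios $y_i/y_{i'}$ generate.

\begin{lemma}\label{lem:split}
Let $K$ be a field containing $\K$, and let $y_i\in K^*$ and $\beta_i\in K$ for $i$ in a finite set $I$. Partition $I$ into \emph{classes}, putting $i$ and $i'$ together if $y_i/y_{i'}\in\K$. Suppose that there are at least two classes, and that $\sum_{i\in I}\beta_iy_i^j=0$ for more than $|I|^2$ values $j\in[p-1]$. Then there is a class $I'$ with $|I'|\le|I|/2$ such that $\sum_{i\in I'}\beta_iy_i^j=0$ for more than $|I'|^2$ of these values.
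\end{lemma}

\begin{proof}
Dividing all $y_i$ by one of them, assume that $y_{i_0}=1$. The field $K_0=\K(y_i:i\in I)$ is a finitely generated transcendental extension of the perfect field $\K$. So it has a nonzero derivation $\partial$ that vanishes on $\K$. This derivation is nonzero on some $y_i$, whereas $\partial y_{i_0}=0$. Hence there are at least two blocks, and each block is a union of classes.

Expand the $\beta_i$ in a basis of $K$ over $K_0$. Each coordinate gives a vector in $K_0^I$ that satisfies the same equations. Apply Lemma~\ref{lem:derivation} to the set of these vectors, and take the smallest block $I_1$. Then $|I_1|\le|I|/2$, and the subsum over $I_1$ vanishes for all but $|I|^2/2$ of the given $j$.

If $I_1$ is not a single class, repeat the argument on $I_1$. We end with a class $I'$, having discarded at most $\frac12|I|^2(1+\frac14+\frac1{16}+\cdots)=\frac23|I|^2$ values. More than $|I|^2/3\ge|I'|^2$ values remain.
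\end{proof}

\subsection{Counting Rich Points}

Fix $M<p$. Let $Q=\sum_ic_iY^{b_i}$ have at most $k$ terms, with $c_i\in\K^*$ and distinct $b_i\in\N^m$ satisfying $\|b_i\|_1\le D$. Write
\[
Q_I^{(j)}(Y)=\sum_{i\in I}c_iY^{jb_i},
\]
and omit $I$ when it is the set of all terms. A point $y\in\T^m$ is \emph{rich} if $Q^{(j)}(y)=0$ for more than $k^2$ values $j\in[M]$.

A \emph{flat} is a nonempty set of the form $\{i:b_i\in A\}$, where $A$ is an affine subspace of $\Q^m$. A flat $I$ is determined by $\rho(I)+1$ of its elements, so at most $k^{\rho+1}$ flats have $\rho(I)=\rho$. Let
\[
T_I=\{y\in\T^m:y^b=1\text{ for all }b\in U_I\}.
\]
Since $U_I$ is a direct summand, $T_I$ is a connected group of dimension $m-\rho(I)$.

\begin{proposition}\label{prop:rich}
For each flat $I$ with $\rho(I)\ge1$ there is a family of at most $(M^2D)^{\rho(I)}$ cosets of $T_I$, such that these families together cover all rich points.
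\end{proposition}

\begin{proof}
The family for $I$ consists of the cosets of $T_I$ that are cuts of depth $\rho(I)$ of $Q_I^{(1)},\dots,Q_I^{(M)}$. Lemma~\ref{lem:cuts} bounds its size.

Let $y$ be rich. Choose a smallest flat $I$ for which the set $S=\{j\in[M]:Q_I^{(j)}(y)=0\}$ has more than $|I|^2$ elements. One exists, because the set of all terms is a flat. A monomial has no zeros in $\T^m$, so $|I|\ge2$ and $\rho:=\rho(I)\ge1$. We construct cuts $V_0\supset V_1\supset\dots\supset V_\rho$ that contain $y$ and are invariant under $T_I$, starting from $V_0=\T^m$.

Suppose that $V_e$ is given, with $e<\rho$. Let $K$ be its function field, and let $U=\{b\in\Z^m:Y^b\text{ is constant on }V_e\}$. An element of $K$ with a constant nonzero power is constant, so $U=\Z^m\cap\operatorname{span}_\Q U$. Since $\dim V_e=m-e>\dim T_I$, the variety $V_e$ is not contained in a coset of $T_I$. Thus $U_I\not\subseteq U$, and the functions $Y^{b_i}$ with $i\in I$ fall into at least two classes in the sense of Lemma~\ref{lem:split}. Each class is the set of $i\in I$ with $b_i$ in a translate of $\operatorname{span}_\Q U$, so it is a flat.

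Suppose that $Q_I^{(j)}$ vanished on $V_e$ for all $j\in S$. Then Lemma~\ref{lem:split} would give a smaller flat $I'$ such that $Q_{I'}^{(j)}$ vanishes on $V_e$, and hence at $y$, for more than $|I'|^2$ values of $j$. This contradicts the choice of $I$.

So there is $j\in S$ for which $Q_I^{(j)}$ is not identically zero on $V_e$. Let $V_{e+1}$ be a component of $V_e\cap\{Q_I^{(j)}=0\}$ that contains $y$. Translation by an element of $T_I$ multiplies $Q_I^{(j)}$ by a scalar, so the intersection is invariant under $T_I$. As $T_I$ is connected, it preserves each component. This completes the construction.

Finally, $V_\rho$ is irreducible, contains $yT_I$, and has the same dimension. Hence $V_\rho=yT_I$.
\end{proof}

A similar count holds when the coefficients are not fixed in advance.

\begin{proposition}\label{prop:rich2}
Let $M<p$. There are sets $\mathcal E_\rho\subseteq\T^\rho$ for $\rho\ge1$, with $|\mathcal E_\rho|\le2(4M^4)^\rho$, that have the following property. Let $y\in\T^k$ and $0\ne\beta\in\K^k$, and suppose that $\sum_i\beta_iy_i^j=0$ for more than $k^2$ values $j\in[M]$. Then for some $\rho\ge1$ and distinct indices $i_0,\dots,i_\rho$,
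\[
(y_{i_1}/y_{i_0},\dots,y_{i_\rho}/y_{i_0})\in\mathcal E_\rho.
\]
\end{proposition}

\begin{proof}
Consider the polynomials $H_j=1+\sum_{l=1}^\rho B_lY_l^j$ for $j\in[M]$, on the torus $\T^{2\rho}$ with coordinates $(B,Y)$. They have degree at most $2M$. Let $\mathcal E_\rho$ be the set of values of $Y$ on those cuts where $Y$ is constant. By Lemma~\ref{lem:cuts},
\[
|\mathcal E_\rho|\le\sum_{e=0}^{2\rho}(2M^2)^e\le2(4M^4)^\rho.
\]

Given $\beta$ and $y$, choose a smallest nonempty subset $I=\{i_0,\dots,i_\rho\}$ of the support of $\beta$ whose subsum vanishes on a set $S\subseteq[M]$ with $|S|>|I|^2$. Then $\rho\ge1$. The point $\xi$ with $B_l=\beta_{i_l}/\beta_{i_0}$ and $Y_l=y_{i_l}/y_{i_0}$ is a zero of $H_j$ for all $j\in S$.

Let $V$ be a cut of greatest depth that contains $\xi$. Every $H_j$ with $j\in S$ vanishes on $V$, since otherwise we could cut again. Suppose that $Y$ is not constant on $V$. Apply Lemma~\ref{lem:split} in the function field of $V$, to the functions $1,Y_1,\dots,Y_\rho$ with coefficients $1,B_1,\dots,B_\rho$. Evaluating the resulting subsum at $\xi$ contradicts the choice of $I$. So $Y$ is constant on $V$, and its value lies in $\mathcal E_\rho$.
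\end{proof}

\section{Soundness of Identity Testing}\label{sec:alg}

\subsection{The Li--Wu Test}

Theorems~\ref{thm:simple} and~\ref{thm:main} both follow from the next lemma.

\begin{lemma}\label{lem:sound}
Let $P$ be nondegenerate, of width $k$ and degree $d$, with a frame of length $m$ and order $D$. Let $\lambda$ be as in either case of Lemma~\ref{lem:regular}. Then
\[
\Pr\bigl[P_a(\vec u,\vec v)\in\{0,\bot\}\bigr]\le8k^{5/2}D^{1/2}\,(md/q)^{1/(2\lambda+1)}.
\]
\end{lemma}

\begin{proof}
Put
\[
\Delta=2md,\qquad\theta=(\Delta/q)^{1/(2\lambda+1)},\qquad\eta=2k^{5/2}D^{1/2}\theta .
\]
Since $6\cdot2^{1/3}<8$, it suffices to bound the probability by $3\eta$. We may assume that $\eta\le1$, so that $\theta\le1/2$. Let $M=\lceil k^2/\eta\rceil\le2k^2/\eta$ and $A=kM^2D$. Then $2\le A\le\theta^{-2}$, and $M\le1/\theta<q<p$.

\emph{Exceptional choices.} Write $a=\omega^t$ with $t\in\F_q$ uniform. We discard three events: that $t=0$, that all coefficients of $\bar P$ vanish at $\vec u$, and that $\vec v$ is not $\lambda$-regular. By Lemmas~\ref{lem:SZ} and~\ref{lem:regular}, their total probability is at most
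\[
\frac1q+\frac dp+\frac{(k^2+k+3m)d}{q}\le\frac{3k^2md}{q}\le\frac32k^2\theta\le\eta .
\]

\emph{Averaging over powers.} Fix one of the remaining $\vec u$. Let $c_i$ be the value at $\vec u$ of the $i$-th coefficient of $\bar P$, and let $Q=\sum_{c_i\ne0}c_iY^{b_i}$. Let $\Omega$ be the set of pairs $(t,\vec v)$ with $t\ne0$ and $\vec v$ $\lambda$-regular. On $\Omega$, put $y(t,\vec v)=(\omega^{ts_l(\vec v)})_{l\le m}$. Then
\[
P_{\omega^{jt}}(\vec u,\vec v)=Q^{(j)}(y(t,\vec v)).
\]
For each $j\in[M]$, the map $(t,\vec v)\mapsto(jt,\vec v)$ permutes $\Omega$. Hence
\begin{equation}\label{eq:average}
\Pr[\Omega\wedge P_a(\vec u,\vec v)=0]=\frac1M\sum_{j=1}^M\Pr[\Omega\wedge Q^{(j)}(y)=0]\le\frac{k^2}M+\Pr[\Omega\wedge y\text{ is rich}].
\end{equation}

\emph{The probability of one coset.} Fix a flat $I$ of $Q$ with $\rho=\rho(I)\ge1$, and a coset of $T_I$. Let $b^{(1)},\dots,b^{(\rho)}$ be a basis of $U_I$, and put $\phi_e=\sum_lb^{(e)}_ls_l$. Write $\phi_e=F_e/H$, where $H$ is the product of the denominators of the frame. Both $F_e$ and $H$ have degree at most $md$.

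If $y(t,\vec v)$ lies in the coset, then $t\phi_e(\vec v)=\gamma_e$ for constants $\gamma_e\in\F_q$ that depend only on the coset. So $(t,\vec v)$ is a common zero of the polynomials $tF_e-\gamma_eH$, which have degree at most $\Delta$. At such a zero, their gradients in $(t,\vec v)$ are $H(\vec v)\cdot(\phi_e(\vec v),\,t\nabla\phi_e(\vec v))$. On $\Omega$, these have rank $\sigma_I(\vec v)\ge\lceil\rho/\lambda\rceil$. By Lemma~\ref{lem:smooth}, the probability that $(t,\vec v)\in\Omega$ and $y$ lies in the coset is at most $(\Delta/q)^{\lceil\rho/\lambda\rceil}$.

\emph{Summing over cosets.} We apply Proposition~\ref{prop:rich} and group the terms by $\sigma=\lceil\rho/\lambda\rceil$. Since $A\le\theta^{-2}$ and $\Delta/q=\theta^{2\lambda+1}$,
\begin{align*}
\Pr[\Omega\wedge y\text{ is rich}]&\le\sum_{\rho\ge1}k^{\rho+1}(M^2D)^\rho(\Delta/q)^{\lceil\rho/\lambda\rceil}\\
&\le2k\sum_{\sigma\ge1}\left(A^\lambda\Delta/q\right)^\sigma\le2k\sum_{\sigma\ge1}\theta^\sigma\le4k\theta\le\eta.
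\end{align*}
As $k^2/M\le\eta$, the right side of \eqref{eq:average} is at most $2\eta$. Adding the discarded events gives $3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Apply Lemma~\ref{lem:sound} to the trivial frame, with $m\le k$, $D=1$ and $\lambda=2\tau-1$. Then use $k^{5/2}k^{1/(4\tau-1)}\le k^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C_a(\vec u,\vec v)\in\{0,\bot\}$, then $P_a(\vec u,\vec v)$ or $P'_a(\vec u,\vec v)$ lies in $\{0,\bot\}$. We take a union bound over these two events. For the first part, we use Theorem~\ref{thm:simple}. For the second, we use Lemma~\ref{lem:sound} with $\lambda=\kappa+1$.
\end{proof}

\subsection{A Strong Descartes' Rule for Almost All Exponents}

\begin{proof}[Proof of Theorem~\ref{thm:descartes}]
We may assume that $N\ge20000\,k^{10}/\eps^5$. Let $M=\lceil4k^2/\eps\rceil\le5k^2/\eps$. Since $N\le q$, we have $M<q$ and $\eps q\ge4$. We also have $4kM^4/N\le1/2$.

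For $t\in\F_q^*$, call the pair $(\vec\alpha,t)$ \emph{exceptional} if $y=(\omega^{t\alpha_i})_{i\le k}$ satisfies the conclusion of Proposition~\ref{prop:rich2}. Fix $t$, the indices $i_0,\dots,i_\rho$, and an element of $\mathcal E_\rho$. Then $\alpha_{i_0}$ determines $\alpha_{i_1},\dots,\alpha_{i_\rho}$, so this choice accounts for probability at most $N^{-\rho}$. Therefore
\begin{equation}\label{eq:exceptional}
\Pr_{\vec\alpha,t}[(\vec\alpha,t)\text{ is exceptional}]\le\sum_{\rho\ge1}2k^{\rho+1}\left(\frac{4M^4}{N}\right)^\rho\le\frac{16k^2M^4}{N}.
\end{equation}

Call $\vec\alpha$ \emph{bad} if, for some $\vec\beta\ne0$, the polynomial $f=\sum_i\beta_iz^{\alpha_i}$ has more than $\eps q$ roots in $G$. In that case, for each $j\in[M]$ and uniform $t\in\F_q^*$,
\[
\Pr_t[f(\omega^{jt})=0]\ge\frac{\eps q-1}{q-1}\ge\frac{3\eps}4.
\]
If $(\vec\alpha,t)$ is not exceptional, then by Proposition~\ref{prop:rich2} the equation $f(\omega^{jt})=0$ holds for at most a $k^2/M\le\eps/4$ fraction of the $j\in[M]$. So a bad $\vec\alpha$ forms an exceptional pair with at least an $\eps/2$ fraction of all $t$. By \eqref{eq:exceptional},
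\[
\Pr[\vec\alpha\text{ is bad}]\le\frac{32k^2M^4}{\eps N}\le\frac{20000\,k^{10}}{\eps^5N}.\qedhere
\]
\end{proof}

\subsection{Exponents with a Common Denominator}

We close with a simple complement. If the exponents share a denominator, then sampling $\vec v$ from a small box makes independence unnecessary. The resulting test differs from that of \cite{LW26}, but it makes one query to the same oracle.

\begin{proposition}
Let $P$ be nondegenerate, of width $k$ and degree $d$, with all $h_i$ equal to one polynomial $h$. Let $W$, with $1\le W\le q$, bound the sum of the absolute values of the coefficients of each $g_i$. Put $N=\lfloor(q/W)^{1/(d+1)}\rfloor$. For uniform $\vec u\in\F_p^n$, $\vec v\in[N]^n$ and $a\in G$,
\[
\Pr\bigl[P_a(\vec u,\vec v)\in\{0,\bot\}\bigr]\le5kd\,(W/q)^{1/(d+1)}.
\]
\end{proposition}

\begin{proof}
Fix one term of $\bar P$. By Lemma~\ref{lem:SZ}, except with probability $d/p+kd/N$, its coefficient is nonzero at $\vec u$, we have $h(\vec v)\ne0$, and its exponent differs at $\vec v$ from all other exponents of $\bar P$. In that case $z=a^{1/h(\vec v)}$ is uniform in $G$. Moreover, $P_a(\vec u,\vec v)$ is a nonzero Laurent polynomial in $z$ with exponents in $[-WN^d,WN^d]$, so it has at most $2WN^d$ roots. The total error is at most $d/p+kd/N+2WN^d/q$, which is within the stated bound.
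\end{proof}

\end{document}
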